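\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\dc}{\mathrm{dc}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Frobenius groups of finite Morley rank with involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected Frobenius group of finite Morley rank and even type splits, with nilpotent kernel, as soon as its complement has an element of order $3$. Such an element exists unless there is a bad field of characteristic $2$. Hence the Borovik--Nesin conjecture on Frobenius groups holds in even type if there are infinitely many Mersenne primes.

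In odd type, a group whose complement has a central Sylow $2$-subgroup splits or interprets a bad field. For sharply $2$-transitive groups of characteristic different from $2$ the second alternative disappears: such a group is the affine group of an algebraically closed field if and only if a point stabilizer has a central element of order $4$.
\end{abstract}

\maketitle

\section{Introduction}
Let $B$ be a proper non-trivial subgroup of a group $G$ which meets each conjugate $B^g$, $g\notin B$, trivially. One then calls $G$ a {\em Frobenius group} with {\em complement} $B$, and says that it {\em splits} if $G=N\rtimes B$ for some normal subgroup $N$, the {\em kernel}. By the theorems of Frobenius and Thompson, a finite Frobenius group splits and its kernel is nilpotent. Every sharply $2$-transitive group of degree at least $3$ is a Frobenius group, with a point stabilizer as complement. It is {\em standard} if it is the group $K_+\rtimes K^\times$ of an algebraically closed field $K$. Borovik and Nesin proposed the following.

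\begin{conjecture}[\cite{BN}]\label{conj}\
\begin{enumerate}
\item[(i)] Frobenius groups of finite Morley rank split, and their kernels are nilpotent.
\item[(ii)] Infinite sharply $2$-transitive groups of finite Morley rank are standard.
\end{enumerate}
\end{conjecture}

As in \cite{CT}, a connected Frobenius group has {\em odd type} if its complement contains an involution, and {\em even type} if the group contains an involution but the complement does not.

In even type, Alt\i nel, Berkman and Wagner \cite{ABW} found a connected normal subgroup which contains all involutions and avoids the complement. This gives splitting when the group is sharply $2$-transitive. In general it leaves a quotient without involutions, where the usual methods have no hold. In odd type, Clausen and Tent \cite{CT} proved splitting for nilpotent complements when no bad field of characteristic $0$ is interpretable. Here a {\em bad field} is a field of finite Morley rank with an infinite proper definable multiplicative subgroup. Part (ii) of the conjecture is known for split groups of characteristic $\neq2$ \cite{CGNV,ABW}, and for nilpotent point stabilizers \cite{BN,ABW}. See \cite{Te} for a recent survey.

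Our main result treats even type, with no assumption of transitivity or solubility.

\begin{theorem}\label{t:even}
Let $G$ be a connected Frobenius group of finite Morley rank and even type, with complement $B$.
\begin{enumerate}
\item If $B$ has an element of order $3$, then $G$ splits and its kernel is nilpotent. Moreover, $B$ has only one subgroup of order $3$, and it is central.
\item Otherwise $G$ interprets a field of characteristic $2$ with an infinite definable multiplicative subgroup without $3$-torsion.
\end{enumerate}
\end{theorem}

The field in (2) is bad, so a theorem of Wagner applies to it.

\begin{corollary}\label{c:mersenne}
If there are infinitely many Mersenne primes, then Conjecture~\ref{conj}(i) holds for all connected Frobenius groups of even type.
\end{corollary}

In odd type we shall replace nilpotency of the complement by a condition on its $2$-elements alone. Recall that a {\em decent torus} is a definable divisible abelian group which is the definable hull of its torsion.

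\begin{theorem}\label{t:odd}
Let $G$ be a connected Frobenius group of finite Morley rank and odd type, whose complement has a central Sylow $2$-subgroup. Then $G$ splits with abelian kernel, or interprets a bad field of characteristic $\neq2$.
\end{theorem}

\begin{theorem}\label{t:sharp}
An infinite sharply $2$-transitive group of finite Morley rank and characteristic $\neq2$ is standard if and only if a point stabilizer $B$ has a central element of order $4$. In particular it is standard if all connected definable abelian subgroups of $B$ are decent tori.
\end{theorem}

These results fall short of Conjecture~\ref{conj}. Theorems \ref{t:even}, \ref{t:odd} and \ref{t:sharp} are unconditional as stated, but we cannot exclude case (2) of Theorem~\ref{t:even} without a number-theoretic hypothesis, and bad fields do exist in characteristic $0$ \cite{BHMW}. We say nothing about groups without involutions, or about complements with non-central $2$-elements. Nor do we classify near-fields of characteristic $2$; for these we only obtain Corollary~\ref{c:near}.

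The proof of Theorem~\ref{t:even} studies the involution-free quotient through its action on a $2$-group. A fixed-point-free automorphism of order $3$ satisfies a quadratic equation, so two of them generate a quotient of a quaternion algebra. This idea is classical, and was exploited for periodic groups by Zhurtov \cite{Zh}. The new point is that a transcendental trace yields a definable field, although the module is not assumed to be linear. Poizat's theorem on linear groups can then be applied. The rank count in Section~\ref{s:odd} follows the method of \cite{BN,CT}, and Lemma~\ref{l:central} is a geometric relative of the splitting criteria for near-domains in \cite{Ker}.

\section{Preliminaries}
All groups and actions are definable in a structure of finite Morley rank, and {\em definable} includes interpretable. Our general reference is \cite{BN}. We write $\dc(X)$ for the definable hull of $X$. An infinite abelian group on which $A$ acts is {\em $A$-minimal} if it has no infinite proper definable $A$-invariant subgroup. We shall use freely that torsion lifts: a definable quotient of a group without involutions has no involutions.

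\begin{fact}[{Zilber; see \cite[Chapter 3]{Po87}}]\label{f:field}
Let an infinite abelian group $A$ act faithfully on an $A$-minimal abelian group $U$. Then $A$ is contained in a definable algebraically closed field $K$ of endomorphisms of $U$, over which $U$ has dimension $1$. A field of finite Morley rank has no infinite proper definable subring.
\end{fact}

\begin{fact}[\cite{Po01}]\label{f:poizat}
Let $K$ be a field of finite Morley rank and positive characteristic. An infinite simple definable subgroup of $\GL_n(K)$ is isomorphic to an algebraic group over $K$.
\end{fact}

\begin{fact}[\cite{Wa03}]\label{f:wagner}
If there are infinitely many primes of the form $2^n-1$, there is no bad field of characteristic $2$.
\end{fact}

\begin{fact}[\cite{BBC,Ch05}]\label{f:generic}
In an infinite connected group every element has an infinite centralizer, and the Sylow $2$-subgroups are trivial or infinite. The conjugates of the centralizer of a decent torus have generic union.
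\end{fact}

Let $O_2^\circ(G)$ be the largest connected definable normal $2$-subgroup of $G$. It is nilpotent of bounded exponent.

\begin{fact}[{\cite{ABC}; for this formulation see \cite[Section 2]{BB}}]\label{f:ABC}
Let $G$ be a connected group whose Sylow $2$-subgroups are infinite and of bounded exponent. Then $G/O_2^\circ(G)$ is a central product of a connected group without involutions and of finitely many quasisimple algebraic groups over algebraically closed fields of characteristic $2$.
\end{fact}

The complement of a Frobenius group of finite Morley rank is definable \cite[Proposition 11.19]{BN}. The next lemma collects its standard properties.

\begin{lemma}\label{l:basic}
Let $G$ be a connected Frobenius group with complement $B$.
\begin{enumerate}
\item If $1\neq X\le B$, then $N_G(X)\le B$. In particular $C_G(b)\le B$ for all $b\in B\setminus\{1\}$, and $Z(G)=\{1\}$.
\item $B$ is infinite and connected, and $\bigcup_{g\in G}B^g$ is generic.
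\item Let $N$ be a connected definable normal subgroup with $N\cap B=\{1\}$. Then $G=N\rtimes B$, or $G/N$ is a Frobenius group with complement $BN/N\cong B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate, and $B$ is infinite by Fact~\ref{f:generic}. If $Y\subseteq B\setminus\{1\}$ is definable, normal in $B$ and of rank $\RM(B)$, then the union of its conjugates has rank $\RM(G/B)+\RM(B)$. If $B\neq B^\circ$, the sets $B^\circ\setminus\{1\}$ and $B\setminus B^\circ$ would thus give two disjoint generic subsets of $G$. This proves (2).

For (3), suppose $bN=c^gN$ with $b,c\in B\setminus\{1\}$. Both $b$ and $c^g$ have trivial centralizer in $N$, so their $N$-classes are generic in the coset $bN$. These classes meet, whence $b=c^{gn}$ for some $n\in N$. Thus $gn\in B$ and $g\in BN$.
\end{proof}

\section{Fixed-point-free elements of order $3$}

\begin{lemma}\label{l:GL2}
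Let $K$ be an infinite field of characteristic $2$, and $M$ a connected definable subgroup of $\GL_2(K)$ without involutions. Then $M$ is abelian.
\end{lemma}
\begin{proof}
By the Lie--Kolchin--Mal'cev theorem, a connected soluble definable subgroup of $\GL_2(K)$ or $\PGL_2(K)$ fixes a point of the projective line. If $M$ is soluble it is therefore triangular. Its commutators are then unipotent, so they have order at most $2$ and are trivial.

Suppose $M$ is not soluble. In its image in $\PGL_2(K)$ choose a minimal connected non-soluble definable subgroup $P$. Then $P$ has no involutions. It fixes no point of the projective line, and so has no finite orbit there.

Let $X$ be a non-trivial proper definable normal subgroup of $P$. If $X$ is infinite, then $X^\circ$ is soluble and has one or two fixed points. If $X$ is finite, it is central, and any non-trivial element of $X$ has one or two fixed points. In both cases $P$ has a finite orbit. So there is no such $X$, and $P$ is simple.

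Now $\PGL_2(K)$ embeds definably in $\GL_4(K)$. By Fact~\ref{f:poizat} the group $P$ is algebraic, and hence contains an involution, a contradiction.
\end{proof}

\begin{proposition}\label{p:commute}
Let a group without involutions act faithfully on a connected elementary abelian $2$-group $V$. Then any two of its elements of order $3$ which fix no non-zero vector commute.
\end{proposition}
\begin{proof}
Call the two elements $a$ and $b$, and put $L=\dc(a,b)$. We compute in the endomorphism ring of $V$. Since $a+1$ and $b+1$ are injective,
\[a^2+a+1=b^2+b+1=0.\]
Put $g=ab$ and
\[z=g+g^{-1}=ab+ba+a+b+1.\]
Then $az=aba+b+1=za$, and by symmetry $z$ commutes with $b$. As $z$ is definable, it commutes with $L$. From $b=a^{-1}g$ and $b+b^{-1}=1$ we obtain $g^{-1}a=1+(a+1)g$. Hence
\begin{equation}\label{e:rel}
g^2=zg+1\qquad\mbox{and}\qquad ga=za+1+g+ag.
\end{equation}
So the ring $\F_2[a,b]$ is spanned over its central subring $\F_2[z]$ by $1,a,g,ag$.

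Choose a finite series of connected definable $L$-invariant subgroups of $V$ with $L$-minimal factors. It suffices to show that $a$ and $b$ commute on each factor. Indeed, $[a,b]$ is then unipotent on $V$, so its order is a power of $2$, and it is trivial. We therefore fix a factor $W$.

\smallskip\noindent{\em Case 1: some non-zero polynomial in $z$ over $\F_2$ vanishes on $W$.}
Then $\F_2[a,b]$ acts on $W$ as a finite ring $R$. So $L$ acts as a finite group $F$, which has odd order. By Maschke's theorem $R$ is a product of matrix rings $M_d(\F_q)$, where each $d$ is the degree of an absolutely irreducible representation of $F$. In particular $d$ is odd. But $M_d(\F_q)$ is spanned by four elements over its centre, so $d=1$ and $R$ is commutative.

\smallskip\noindent{\em Case 2: no non-zero polynomial in $z$ vanishes on $W$.}
The image of such a polynomial is connected and $L$-invariant, so it equals $W$, and its kernel is finite. Let $U\le W$ be $\dc(g)$-minimal. No non-zero polynomial in $z$ vanishes on $U$, so $g$ has infinite order on $U$. By Fact~\ref{f:field} there is a definable field $K$ over which $U$ is a line, and $g$ acts on $U$ as some $\lambda\in K$. The element $\zeta=\lambda+\lambda^{-1}$ induced by $z$ is transcendental over $\F_2$. Consequently:
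\begin{equation}\label{e:dense}
\mbox{the only definable subring of $K$ containing $\zeta$ is $K$.}
\end{equation}

By \eqref{e:rel} the group $U+aU$ is invariant under $a$ and $g$, and so equals $W$. The intersection $X=U\cap aU$ is $z$-invariant. Applying \eqref{e:dense} to $\{\mu\in K:\mu X\subseteq X\}$, we see that $X$ is a $K$-subspace of $U$.

If $X=U$, then $W=U$. By \eqref{e:dense} all of $K$ commutes with $a$. In particular $g$ does, and we are done.

If $X=\{0\}$, then $W=U\oplus aU$. Make $W$ into a $K$-plane by setting
\[\mu(u+au')=\mu u+a\mu u'.\]
The scalar $\zeta$ acts as $z$, because $z$ commutes with $a$. By \eqref{e:dense} all scalars commute with $L$. So $L$ acts as a definable subgroup $M$ of $\GL_2(K)$ without involutions, and $M^\circ$ is abelian by Lemma~\ref{l:GL2}.

If $g$ is scalar on $W$, it commutes with $a$. Otherwise its eigenvalues are $\lambda$ and $\lambda^{-1}$, by \eqref{e:rel}. Some power $g^m$ with $m>0$ lies in $M^\circ$, and its eigenvalues $\lambda^{\pm m}$ are distinct. Hence the two eigenlines of $g$, one of which is $U$, are precisely the $M^\circ$-invariant lines. They are permuted by $a$, which has order $3$. Thus $aU=U$, contradicting $X=\{0\}$.
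\end{proof}

The following lemma is a generic form of an argument of B.~H.~Neumann \cite{Neu}; compare \cite{Wa93}. We include a proof for completeness.

\begin{lemma}\label{l:nilpotent}
A connected group $N$ with a definable fixed-point-free automorphism $t$ of order $3$ is nilpotent.
\end{lemma}
\begin{proof}
Let $s$ be any definable fixed-point-free automorphism of order $3$. The map $y\mapsto y^{-1}y^s$ is injective, so its image is generic. Hence $xx^sx^{s^2}=1$ for generic $x$. Applying this to $x^{-1}$ gives $x^{s^2}x^sx=1$. So a generic $x$ commutes with $x^s$.

In $N\rtimes\langle t\rangle$ the class $t^N$ is generic in $tN$. We may thus take $s=tu$ for generic $u\in N$. It follows that for generic $x$ we have $x\in C_N(x^t)^u$ for a generic set of $u$.

We claim that if $D\le N$ is definable and $x\in D^u$ for a generic set of $u$, then $x\in D^u$ for all $u$. The elements $x$ satisfying the hypothesis form a definable normal subgroup $X$, and
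\[\RM\bigl(\{(x,u)\in X\times N:x\notin D^u\}\bigr)<\RM(X)+\RM(N).\]
The complement of a proper definable subgroup of $X$ has rank $\RM(X)$. So $X\le D^u$ for some $u$, and by normality for all $u$.

Thus a generic $x$ commutes with all conjugates of $x^t$, and likewise with all conjugates of $x^{t^2}$. Since $x^{-1}=x^tx^{t^2}$, the normal closure of $x$ is abelian. Hence the Fitting subgroup, which is definable and nilpotent, is generic and equals $N$.
\end{proof}

\section{Even type}

\begin{lemma}\label{l:O2}
If $G$ is a connected Frobenius group of even type, then $O_2^\circ(G)\neq\{1\}$.
\end{lemma}
\begin{proof}
Let $B$ be the complement. We begin as in \cite[Theorem 3.1]{ABW}. Suppose $T$ is a non-trivial divisible abelian $2$-subgroup. By Fact~\ref{f:generic} and Lemma~\ref{l:basic}(2), it centralizes a non-trivial element of some conjugate of $B$. It then lies in that conjugate, which is impossible. So the Sylow $2$-subgroups of $G$ are infinite and of bounded exponent.

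Suppose $O_2^\circ(G)=\{1\}$. By Fact~\ref{f:ABC} we have $G=L\,C_G(L)$ for some quasisimple algebraic group $L$ in characteristic $2$. Write a non-trivial element of $B$ as $lc$, with $l\in L$ and $c\in C_G(L)$. Then $C_L(l)\le C_G(lc)\le B$.

The unipotent part of $l$ is a $2$-element of $C_L(l)$, so it is trivial. Hence $l$ lies in a maximal torus $T$ of $L$, and $T\le B$. But then $N_L(T)\le B$, and $N_L(T)$ contains an involution, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:even}]
By Lemma~\ref{l:O2} we may choose a $G$-minimal subgroup $V$ in the centre of $O_2^\circ(G)$. It is a connected elementary abelian $2$-group, and $V\cap B=\{1\}$. By Lemma~\ref{l:basic}(1), no non-trivial element of $B$ fixes a non-zero vector of $V$.

Suppose first that $B$ has no element of order $3$. Take an infinite definable abelian subgroup $A\le B$ and an $A$-minimal subgroup of $V$. Fact~\ref{f:field} embeds $A$ in the multiplicative group of a field of characteristic $2$. This proves (2).

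Now let $t\in B$ have order $3$. Put $N=C_G(V)^\circ$, so that $N\cap B=\{1\}$. Suppose $G\neq NB$. By Lemma~\ref{l:basic}(3), $\bar G=G/N$ is a Frobenius group with complement $\bar B\cong B$. The kernel of its action on $V$ is finite, hence central, hence trivial.

We claim that $\bar G$ has no involutions. Otherwise it has even type, and $P=O_2^\circ(\bar G)$ is non-trivial by Lemma~\ref{l:O2}. The connected $2$-group $V\rtimes P$ is nilpotent, so $C_V(P)$ is infinite. By minimality $C_V(P)=V$, contradicting faithfulness.

No conjugate of $\bar t$ fixes a non-zero vector of $V$. So by Proposition~\ref{p:commute}, for every $g\in\bar G$ we have
\[\bar t^{\,g}\in C_{\bar G}(\bar t\,)\cap\bar B^g\le\bar B\cap\bar B^g.\]
Hence $g\in\bar B$ and $\bar G=\bar B$, a contradiction.

Therefore $G=N\rtimes B$. The element $t$ acts on $N$ without fixed points, so $N$ is nilpotent by Lemma~\ref{l:nilpotent}.

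Finally, let $s\in B$ also have order $3$. It commutes with $t$, by Proposition~\ref{p:commute} applied to $B$. So on $V$ we have
\[(s+t)(s+t^2)=s^2+s+1=0.\]
If $s\neq t$, then $s+t=t(t^{-1}s+1)$ is injective, whence $s=t^2$. Thus $\langle t\rangle$ is the only subgroup of order $3$ in $B$. It is central because $B$ is connected.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:mersenne}]
An algebraically closed field of characteristic $2$ has a primitive cube root of unity. So the subgroup in Theorem~\ref{t:even}(2) is proper, and Fact~\ref{f:wagner} excludes this case.
\end{proof}

\section{Odd type}\label{s:odd}
In this section $G$ is a connected Frobenius group whose complement $B$ has a central involution $i$. Thus $B=C_G(i)$. Let $J$ be the set of involutions of $G$. For distinct $x,y\in J$ put
\[\ell_{xy}=\{w\in J:xy\in wJ\},\]
and call these sets {\em lines}.

\begin{fact}[{\cite[Theorems 1.1 and 1.2, and Section 2]{CT}}]\label{f:lines}
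The set $J$ is a single conjugacy class, and the following hold.
\begin{enumerate}
\item Lines are infinite, and $\ell_{xy}$ is the only line containing $x$ and $y$.
\item For distinct $x,y\in J$ there is a unique $m\in J$ with $x^m=y$, and $m\in\ell_{xy}$.
\item For a line $\ell$, the set $A_\ell=\{uv:u,v\in\ell\}$ is a uniquely $2$-divisible abelian group. It equals $x\ell$ and $\ell x$ for every $x\in\ell$.
\item If $u,v\in J$ are distinct and $uv\in A_\ell$, then $u,v\in\ell$.
\item No product of two distinct involutions lies in a conjugate of $B$.
\item If $J$ is a line, then $G=A_J\rtimes B$.
\end{enumerate}
\end{fact}

By (5), $i$ is the only involution of $B$. Consequently, if $B$ has a central element $t$ of order $4$, then $t$ and $t^{-1}$ are its only elements of order $4$.

Put $n=\RM(J)$, and note that $J$ has Morley degree $1$. Let $k$ be the rank of the line through a generic pair. Call a line {\em typical} if it has rank $k$. The set $\Omega$ of pairs of distinct involutions on a typical line is $G$-invariant and generic in $J^2$. Hence for every $x\in J$, the set of $y$ with $(x,y)\in\Omega$ is generic in $J$.

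\begin{lemma}\label{l:stab}
Every typical line through $i$ has an infinite stabilizer in $B$.
\end{lemma}
\begin{proof}
By Fact~\ref{f:lines}(3) and (4), the fibres of the map $(x,y)\mapsto xy$ on $\Omega$ have rank $k$. So its image has rank $2n-k$. This image avoids the generic set $\bigcup_gB^g$, whence
\[2n-k<\RM(G)=n+\RM(B).\]
The typical lines through $i$ form a $B$-invariant family of rank $n-k$, and $n-k<\RM(B)$.
\end{proof}

\begin{lemma}\label{l:central}
Suppose some $z\in Z(B)\setminus\{1,i\}$ normalizes every typical line through $i$. Then $G$ splits with abelian kernel.
\end{lemma}
\begin{proof}
For $x=i^g$ put $z_x=z^g$. This is well defined because $z$ is central in $B$. The element $z_x$ lies in the conjugate $C_G(x)$ of $B$, and normalizes every typical line through $x$. Distinct involutions give distinct conjugates of $B$, so $z_x\neq z_y$ for $x\neq y$.

Let $(x,y)\in\Omega$, and take $m\in\ell_{xy}$ with $x^m=y$. Then $z_y=mz_xm$, so
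\[z_yz_x^{-1}=m\cdot z_xmz_x^{-1}\in A_{\ell_{xy}}.\]

Fix $x$ with $(i,x)\in\Omega$. Let $y$ be such that $(i,y)$ and $(x,y)$ lie in $\Omega$; this holds for a generic set of $y$. Write
\[z_xz_i^{-1}=ai\qquad\mbox{and}\qquad z_iz_y^{-1}=ib,\]
with $a\in\ell_{ix}$ and $b\in\ell_{iy}$. Then $ab=z_xz_y^{-1}$ is a non-trivial element of $A_{\ell_{xy}}$, so $a\in\ell_{xy}$.

If $a=x$, then $xz_x=iz_i$ is a non-trivial element of $C_G(x)\cap C_G(i)$, which is impossible. So $a$ and $x$ are two distinct points on both $\ell_{ix}$ and $\ell_{xy}$. These lines coincide, and $y\in\ell_{ix}$.

Thus $\ell_{ix}$ is generic in $J$. It then shares infinitely many points with each of its conjugates, so it is $G$-invariant and equals $J$. We conclude by Fact~\ref{f:lines}(6).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:odd}]
All $2$-elements of $B$ are central, so the setting of this section applies. Assume that $G$ interprets no bad field of characteristic $\neq2$, and let $\ell$ be a typical line through $i$.

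By Lemma~\ref{l:stab} there is an infinite definable abelian subgroup $M\le B$ normalizing $\ell$, and hence $A_\ell$. We have $A_\ell\cap B=\{1\}$, so no non-trivial element of $M$ centralizes a non-trivial element of $A_\ell$. Apply Fact~\ref{f:field} to an $M$-minimal subgroup of $A_\ell$. This embeds $M$ in $K^\times$ for a definable algebraically closed field $K$, whose characteristic is not $2$ since $A_\ell$ has no involutions.

By assumption $M=K^\times$. So $M$ contains an element $t$ of order $4$, which is central in $B$. The subgroup $\langle t\rangle$ does not depend on $\ell$, and Lemma~\ref{l:central} applies with $z=t$.
\end{proof}

\section{Sharply $2$-transitive groups}
An infinite sharply $2$-transitive group of finite Morley rank is connected \cite{BN}. In characteristic $\neq2$ a point stabilizer has a central involution, and the given action is equivalent to conjugation on $J$. We need two results of Alt\i nel, Berkman and Wagner.

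\begin{fact}[{\cite[Sections 4 and 5]{ABW}}]\label{f:ABW}\
\begin{enumerate}
\item If all connected definable abelian subgroups of a connected group are decent tori, then its Sylow $2$-subgroup is central.
\item An infinite split sharply $2$-transitive group of finite Morley rank and characteristic $\neq2$ is standard.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Let $G$ be the group, and $\ell$ a line through the involution $i$ of $B$. An element which maps one pair of points of $\ell$ to another normalizes $\ell$. So $N_G(\ell)$ is sharply $2$-transitive on $\ell$, of characteristic $\neq2$, and $A_\ell$ is a regular normal subgroup. By Fact~\ref{f:ABW}(2) we have $N_B(\ell)\cong K^\times$ for an algebraically closed field $K$ of characteristic $\neq2$. Thus every line through $i$ is normalized by an element of order $4$ of $B$.

Suppose $B$ has a central element $t$ of order $4$. Then $t$ normalizes all lines through $i$. So $G$ splits by Lemma~\ref{l:central}, and is standard by Fact~\ref{f:ABW}(2). The converse is clear.

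Finally, if all connected definable abelian subgroups of $B$ are decent tori, then the elements of order $4$ found above are central by Fact~\ref{f:ABW}(1).
\end{proof}

In characteristic $2$ the group splits \cite{ABW}, and what remains of Conjecture~\ref{conj}(ii) is a question about near-fields.

\begin{corollary}\label{c:near}
Let $K$ be an infinite near-field of finite Morley rank and characteristic $2$. Every element $\omega$ of order $3$ in $K^\times$ is central, and $\{0,1,\omega,\omega^2\}$ is a subfield over which $K^\times$ acts linearly on $K_+$. If there are infinitely many Mersenne primes, such an element exists.
\end{corollary}
\begin{proof}
The group $K_+\rtimes K^\times$ is a connected Frobenius group of even type. Apply Theorem~\ref{t:even} and Fact~\ref{f:wagner}, and note that $\omega^2+\omega+1$ vanishes on $K_+$.
\end{proof}

\begin{remark}
To conclude that $K$ is a field it would suffice to show that $Z(K^\times)$ is infinite \cite{CGNV,BN}. Our argument does not reach this far, since an element of order $9$ is cubic over $\F_4$, and an element of order $5$ need not be quadratic.
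\end{remark}

\end{document}
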